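# Stretched-Exponential Lower Bounds on the Execution Time of the 1/t Wang-Landau Algorithm in the Joint Density of States Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract**— We prove that the $1/t$ Wang-Landau algorithm does not converge in polynomial time when it computes the joint density of states $g(E,M)$ of the periodic $L\times L$ Ising ferromagnet. For $L\equiv3 \pmod 4$, the time needed to reach and keep any fixed accuracy is, with high probability, at least $\exp(\pi\sqrt{2L/3}-O(\ln L))$. For $L\equiv0\pmod4$, an error of order $1/L$ recurs up to the time $\exp(\pi\sqrt{4L/3}-O(\ln L))$. The cause is a flat strip of spins whose width is close to $L/4$. Dividing the magnetization range does not remove the difficulty. For every large $L$, a window whose upper edge lies between $M=L^2/2+L$ and $M=(1-\delta)L^2$ needs time $\exp(c_\delta\sqrt L)$, and this includes simulation at fixed magnetization. The bounds hold for the adaptive algorithm itself, from any initial state and without any assumption of equilibrium.

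**Keywords:** Wang-Landau algorithm, joint density of states, execution time, Ising model, integer partitions.

## INTRODUCTION

The Wang-Landau (WL) algorithm [1] learns the density of states (DoS) by penalizing the levels that a random walk visits. Its $1/t$ version [2] was designed to keep the error from saturating. Kryzhanovsky and Egorov [3] tested this version on the two-dimensional Ising model, reaching $L=28$ for the joint DoS. They observed a systematic error and found that the switch to the $1/t$ mode comes later as the lattice grows. They concluded that the execution time cannot be predicted for large lattices. As a remedy they suggested simulation at fixed magnetization, leaving its accuracy as an open question. Such simulations are used, for example, in [4, 5].

The convergence theorems of [6] concern a fixed system and do not describe the dependence on its size. For the walk in energy, the tunneling times measured for the ferromagnet follow a power law [7]. For the walk in magnetization at a fixed temperature, Neuhaus and Hager [8] found numerically an exponential slowing down. They explained it by the droplet-to-strip transition [9] and expected WL sampling to be affected too. That explanation does not settle the case of the joint DoS, because a walk in the $(E,M)$ plane can go around the transition through disordered states. Hard-to-reach extreme states in constrained WL simulations were reported in [10]. We know of no earlier proof of a superpolynomial lower bound for the WL algorithm on this model.

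In this paper we obtain such bounds for the algorithm of [3] and for its proposed remedy. We use the known description of droplets of minimal perimeter as rectangles with Young diagrams removed from the corners [11]. It makes the DoS jump by a factor $e^{c\sqrt L}$ between certain neighboring levels. We show that these jumps can close every exit from a set of states, and that the adaptation cannot overcome them while keeping the estimate accurate. No simulations are reported; all numerical values come from exact formulas.

## THE ALGORITHM AND THE BOUNDS ON ITS EXECUTION TIME

Let $N=L^2$. We identify a configuration with its set $U$ of negative spins. Its *volume* is $v=|U|$, and its *perimeter* $\ell$ is the number of bonds joining opposite spins. Thus $E=2\ell-2N$ and $M=N-2v$, and $\ell$ is even. A *level* is an attainable pair $(\ell,v)$. There are $d=N_{E,M}\le(N+1)^2$ levels. We write $g$ for the exact DoS and $\hat g_n$ for its estimate after $n$ steps. For a configuration $x$, the symbols $g(x)$ and $\hat g_n(x)$ refer to the level of $x$.

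At step $n$ a uniformly chosen spin is proposed for flipping. The move $x\to y$ is accepted with probability

$$\min\left(\frac{\hat g_{n-1}(x)}{\hat g_{n-1}(y)},\,1\right).\tag{1}$$

The estimate at the level of the resulting configuration $X_n$ is then multiplied by $f_n=e^{\gamma_n}$. Initially $\gamma=1$. A stage ends when all levels have been visited in it, and $\gamma$ is then halved. If this gives $\gamma\le d/n$, the algorithm enters the $1/t$ mode, in which $\gamma_n=d/n$ at all later steps. In both modes

$$\gamma_n\ge d/n\qquad(n\ge d).\tag{2}$$

The simulation time is the number of steps divided by $d$. The initial configuration and the initial estimate may be arbitrary. We measure the error by

$$\varepsilon_n=\max_i u_n(i)-\min_i u_n(i),\qquad u_n(i)=\ln\frac{\hat g_n(i)}{g(i)}.\tag{3}$$

Under any normalization, $\ln\hat g_n$ is wrong by at least $\varepsilon_n/2$ at some level. The *convergence time* $t_\Delta$ is the earliest simulation time from which $\varepsilon_n\le\Delta$ holds forever.

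Put $\kappa=2$ if $\Delta\le1/3$, and $\kappa=\lceil2e^{2\Delta}\rceil$ otherwise. For an integer $m\ge\max(d,20)$, write $t=m/d$ and consider two events:

- $\mathcal A(m)$: $\varepsilon_n\le\Delta$ for all $n$ with $m\le n\le\kappa^2m$.
- $\mathcal B(m)$: the $1/t$ mode has begun by step $m$, and $\varepsilon_n\le\Delta$ at the three steps $n=m,\ \kappa m,\ \kappa^2m$.

The inequality $t_\Delta\le t$ implies $\mathcal A(m)$. The event $\mathcal B(m)$ concerns the outputs for $\ln f_{final}=1/t,\ 1/(\kappa t),\ 1/(\kappa^2t)$. If it fails, either the run exceeds its nominal budget of $d/\ln f_{final}$ steps or one of these outputs is inaccurate. We set

$$\Lambda=2\Delta+2\ln\kappa,\qquad K=(1+\kappa^2\Lambda)\,e^{\Lambda}.$$

Then $K\le72$ for $\Delta\le1/3$, and $K=O(e^{11\Delta})$ in general.

Let $p(j)$ be the number of partitions of $j$. Let $p_4(j)=1,4,14,40,\dots$ be the number of ordered quadruples of partitions of total size $j$. Below, $C$ and the constants in $O(\cdot)$ are absolute.

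**Theorem 1.** *Let $L\equiv3\pmod4$, $L\ge11$, and $R_1=\frac L2\,p_4\!\left(\frac{L-3}4\right)$. For every $\Delta>0$,*

$$P\big(\mathcal A(m)\cup\mathcal B(m)\big)\le Kt/R_1.$$

*In particular, $P(t_{1/3}\le t)\le72\,t/R_1$.*

**Theorem 2.** *Let $L\equiv0\pmod4$ be sufficiently large, $\Delta=1/(50L)$, and $R_2=\frac12p_4\!\left(\frac L2-7\right)$. For $t\ge L^{42}$,*

$$P\big(\mathcal B(m)\big)\le\frac CL+\frac{72\,t}{R_2},\qquad P(t_\Delta\le t)\le\frac CL+\frac{144\,t}{R_2}.$$

*In particular, $t_\Delta>R_2/L$ with probability $1-O(1/L)$.*

Next, confine the walk to a window $v_1\le v\le v_2$, possibly with $v_1=v_2$. We allow any proposal that flips at most two spins, and reject moves that leave the window. The number $d$, the stages and the error (3) then refer to the levels of the window.

**Theorem 3.** *For every $L$, every window with $44^2\le v_1\le(L-1)^2/4$, and every $\Delta>0$,*

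$$P\big(\mathcal A(m)\cup\mathcal B(m)\big)\le Kt/R_3,\qquad \ln R_3=2.12\,v_1^{1/4}-C\ln L.$$

The Hardy-Ramanujan formula [12] gives $\ln p(j)=\pi\sqrt{2j/3}+O(\ln(j+2))$. Since $p_4(j)$ is a sum of at most $(j+1)^3$ products, concavity of the square root shows that

$$\ln p_4(j)\ \text{ and }\ 4\ln p(\lfloor j/4\rfloor)\ \text{ both equal }\ \pi\sqrt{8j/3}+O(\ln(j+2)).\tag{4}$$

The resulting bounds are collected in Table 1.

**Table 1.** Lower bounds on $\ln t_\Delta$ that hold with probability $1-O(1/L)$. Terms of order $\ln L$ are omitted.

| Range of the walk | Lattice | Accuracy $\Delta$ | Bound on $\ln t_\Delta$ |
|---|---|---|---|
| Whole $(E,M)$ plane | $L\equiv3\pmod4$ | any constant | $\pi\sqrt{2L/3}$ |
| Whole $(E,M)$ plane | $L\equiv0\pmod4$ | $1/(50L)$ | $\pi\sqrt{4L/3}$ |
| Window with $v_1=\alpha N$, $0<\alpha<1/4$ | any large $L$ | any constant | $2.12\,\alpha^{1/4}\sqrt L$ |

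## COUNTING OF THE LOW-ENERGY STATES

A *strip* of width $w$ consists of $w$ consecutive full rows or $w$ consecutive full columns. For $0<w<L$ there are $2L$ such strips, all at the level $(2L,wL)$. The next two lemmas adapt the planar description in [11] to the torus.

**Lemma 1.** *Suppose that $0<v<3N/4$, $\ell\le2L$, and $U$ is not a strip. Let $U$ meet $r$ rows and $c$ columns. Then $r+c\le\ell/2$ and $v\le rc$. If moreover $r+c=\ell/2$ and $rc-v<\min(r,c)$, then $U$ is an $r\times c$ rectangle with a Young diagram, possibly empty, removed from each corner.*

*Proof.* Call a row or column *mixed* if it contains both signs. Each mixed line contributes at least 2 to $\ell$, so there are at most $\ell/2\le L$ mixed lines.

Suppose that $U$ contains a full row. If some other row is empty, all $L$ columns are mixed. Then no row is mixed and each column contributes exactly 2, so $U$ is a strip. If no row is empty, every positive spin lies in a mixed row and a mixed column. This gives $N-v\le(L/2)^2$, a contradiction. Full columns are excluded in the same way.

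Hence every line that meets $U$ is mixed, and $r+c\le\ell/2$. Also, $U$ lies in the product $\Pi$ of the occupied rows and columns, so $v\le rc$.

If $r+c=\ell/2$, every occupied line meets $U$ in a single arc. If fewer than $\min(r,c)$ sites of $\Pi$ are missing, one row and one column of $\Pi$ are complete. Therefore $\Pi$ is a rectangle, which this row and column divide into four quadrants. When a site is missing, so are the sites farther out in its row and in its column. The missing sites of each quadrant thus form a Young diagram. ∎

**Lemma 2.** *Let $a\le b\le L-1$, $s\ge0$, and $a+s\le L-1$. Then*

$$g\big(2(a+b+s),\,ab-j+s\big)\ge\begin{cases}N\,p_4(j),&0\le j<a,\\ N\,p(\lfloor j/4\rfloor)^4,&0\le j<2a-3.\end{cases}\tag{5}$$

*Proof.* Place a rectangle with $a$ columns and $b$ rows in one of $N$ positions. Remove from its corners four Young diagrams of total size $j$, such that any two together have fewer than $a$ sites. If $j<a$, all quadruples qualify. If $j<2a-3$, those with sizes $\lfloor j/4\rfloor$ or $\lceil j/4\rceil$ qualify.

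No two diagrams overlap or touch, since together they would then meet every row or every column. Each line of the rectangle keeps a nonempty interval.

Now attach a horizontal tail of $s$ sites to the right of the highest remaining site of the last column. The new set meets $b$ rows and $a+s$ columns, each in one arc, so its perimeter is $2(a+b+s)$. The set determines the position of the rectangle and the four diagrams. ∎

## ESCAPE FROM A TRAP

We call a set $S$ of configurations an *$R$-trap* if at least one level is disjoint from $S$, and every allowed move from $x\in S$ to $y\notin S$ satisfies $g(y)\ge R\,g(x)$.

A walk with accurate weights stays in a trap for about $R$ steps or more. During this stay it keeps raising the estimate inside the trap, and this destroys the accuracy. The following lemma makes the argument precise.

**Lemma 3.** *Let $S$ be an $R$-trap that meets $h$ levels. The probability that $\mathcal A(m)\cup\mathcal B(m)$ occurs and $X_n\in S$ for some $n\in[m,\kappa m]$ is at most $Kht/R$. If $S$ is a nonempty union of levels, then $P(\mathcal A(m)\cup\mathcal B(m))\le Kht/R$.*

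*Proof.* Let $\bar u_n$ be the average of $u_n$ over the levels. Step $n$ increases it by $\gamma_n/d$. Suppose that $\varepsilon_{n'},\varepsilon_{n''}\le\Delta$ and some level $i$ is not visited in $(n',n'']$. Then $u_{n'}(i)=u_{n''}(i)$, so

$$\sum_{n'<n\le n''}\gamma_n\le2\Delta d.\tag{6}$$

By (2), the sum of $\gamma_n$ over each of the intervals $(m,\kappa m]$ and $(\kappa m,\kappa^2m]$ is at least $d\ln\frac{\kappa m+1}{m+1}$. This exceeds $2\Delta d$ by the choice of $\kappa$. So, on either event, every level is visited in both intervals. In particular, the second claim follows from the first.

Let $n_1$ be the first step $n\ge m$ with $X_n\in S$, and let $n_2$ be the first later step outside $S$. On the event in question, $n_1\le\kappa m$ and $n_2\le\kappa^2m$. We claim that $\varepsilon_n\le\Lambda$ throughout $[m,\kappa^2m]$, and that each $u_n(i)$ gains at most $\Lambda$ between steps $n_1$ and $n_2-1$.

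- On $\mathcal A(m)$ the error is at most $\Delta$. A level disjoint from $S$ is not updated during the stay, so no level gains more than $2\Delta$.
- On $\mathcal B(m)$ we have $\bar u_{\kappa^2m}\le\bar u_m+2\ln\kappa$. Each $u_n(i)$ is nondecreasing in $n$. Hence all values $u_n(i)$ with $m\le n\le\kappa^2m$ lie in $[\bar u_m-\Delta,\ \bar u_m+2\ln\kappa+\Delta]$, an interval of length $\Lambda$.

Each step of the stay adds at least $1/(\kappa^2t)$ to one of $h$ levels. Therefore

$$n_2-n_1\le1+h\Lambda\kappa^2t\le(1+\kappa^2\Lambda)\,ht.$$

Whenever the walk is in $S$ and the current error is at most $\Lambda$, formula (1) bounds the conditional probability of leaving at the next step by $e^\Lambda/R$. Since $n_1$ is a stopping time, a union bound over the next $(1+\kappa^2\Lambda)ht$ steps completes the proof. ∎

## CALCULATION OVER THE WHOLE $(E,M)$ PLANE

Consider a strip of width $2\le w\le L-2$. Each spin has at most one opposite neighbor, so every single flip leads to one of the levels

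$$(2L+2+2s,\ wL\pm1),\qquad s=0,1.\tag{7}$$

For $w$ close to $L/4$, these levels already contain very many droplets, while the level of the strip contains few or none.

**Proof of Theorem 1.** Take $w=(L+1)/4$. Then $N/4<wL<3N/4$. Since $r+c\le L$ implies $rc\le N/4$, Lemma 1 shows that the level $(2L,wL)$ contains only strips. Its DoS is $2L$.

Apply Lemma 2 with $a=b=2w$, so that $a+b=L+1$ and $ab=wL+w$. The levels (7) correspond to $j=w+s\mp1$. We have $w-1\le j\le w+2<a$, because $w\ge3$. Each of these levels therefore contains at least $Np_4(w-1)$ states. So the level $(2L,wL)$ is an $R_1$-trap, and Lemma 3 applies with $h=1$. ∎

The error that recurs here is very large. Taking $\Delta=\frac1{30}\ln R_1$ shows that, with probability tending to one, some ratio of two estimates is wrong by a factor $R_1^{1/30}$ at some time after $t=R_1^{1/2}$.

For $L\equiv0\pmod4$ the strips share their level with square droplets. A walk that enters a strip loses its accuracy as above. We show that a walk that avoids the strips cannot count them.

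**Proof of Theorem 2.** Put $k=L/2$, and let $S$ be the set of strips of width $L/4$. Let $A_j$ be the level $(2L,k^2-j)$ for $j=0,1,2$.

*Step 1: exact values.* By Lemma 1, a configuration of $A_j\setminus S$ has $r+c\le2k$ and $rc\ge k^2-2$. It is therefore a $k\times k$ square with $j$ sites removed at the corners, or a $(k\pm1)\times(k\mp1)$ rectangle with $j-1$ sites so removed. All such sets occur, by the construction in Lemma 2. Hence

$$g(A_0)=N+2L,\qquad g(A_1)=4N+2N=6N,\qquad g(A_2)=14N+8N=22N,\tag{8}$$

$$2g(A_0)-4g(A_1)+g(A_2)=4L.\tag{9}$$

The right-hand side of (9) comes entirely from the strips.

Now apply Lemma 2 with $a=k-2$ and $b=k+3$. The levels (7) correspond to values of $j$ between $k-7$ and $k-4$, so each contains at least $Np_4(k-7)$ states. Since $g(A_0)\le2N$, the set $S$ is an $R_2$-trap. By Lemma 3, the probability of $\mathcal B(m)$ together with a visit to $S$ in $[m,2m]$ is at most $72t/R_2$. It remains to bound the probability of the event $\mathcal B'$ that $\mathcal B(m)$ occurs without such a visit.

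*Step 2: a quantity that must grow.* At step $m$, rescale the estimate so that $u_m(A_0)=0$. This does not affect the walk. Define

$$W_n=\frac{2\hat g_n(A_0)-4\hat g_n(A_1)+\hat g_n(A_2)}N.$$

If $\varepsilon_n\le\Delta$, then (8) and (9) give $W_n=e^{u_n(A_0)}(4/L+\rho)$ with $|\rho|\le46(e^\Delta-1)\le1/L$. On $\mathcal B(m)$ we also have $u_{2m}(A_0)\ge\ln\frac{2m+1}{m+1}-2\Delta\ge\ln1.9$. Thus

$$W_{2m}-W_m\ge\frac{1.9\cdot3-5}L=\frac{0.7}L.\tag{10}$$

Call a step $\nu\in[m,2m)$ *regular* if the $1/t$ mode began by step $m$ and $|u_\nu(i)|\le1$ for all $i$. Regularity is determined by the history up to step $\nu$. On $\mathcal B(m)$ every such step is regular, because $-\Delta\le u_\nu(i)\le\ln2+2\Delta$.

Let $\varphi(x)$ equal $2$, $-4$ and $1$ on $A_0\setminus S$, $A_1$ and $A_2$, respectively, and $0$ elsewhere. On $\mathcal B'$,

$$W_{2m}-W_m=\sum_{m<n\le2m}D_n,\qquad D_n=(e^{\gamma_n}-1)\,\varphi(X_n)\,\hat g_{n-1}(X_n)/N.\tag{11}$$

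We shall show that this sum is usually much smaller than (10) requires.

*Step 3: frozen weights.* Group the configurations with $\varphi\ne0$ by their enclosing rectangle. A square gives a group of $1+4+14$ configurations, and an oblong rectangle gives a group of $1+4$. Each group is connected by single flips. The sum of $\varphi$ over a group is zero, since $2-16+14=0$ and $-4+4=0$.

Routing a flow along a spanning tree of each group gives an antisymmetric function $J(x,y)$, supported on single flips, with

$$\sum_yJ(x,y)=\varphi(x),\qquad |J|\le16.$$

Fix a regular step $\nu$. Let $P_\nu$ be the transition matrix with the weights frozen at $\hat g_\nu$. Put

$$\omega(x,y)=J(x,y)\max\big(\hat g_\nu(x),\hat g_\nu(y)\big),\qquad F(x)=\varphi(x)\,\hat g_\nu(x)/N.$$

By (1) and (8), $F(x)=\sum_yP_\nu(x,y)\,\omega(x,y)$, with $|\omega|\le10^3N$ and $|F|\le66$.

The matrix $P_\nu$ is reversible with respect to the distribution $\mu\propto1/\hat g_\nu$. For large $L$ we have $\mu(x)\ge e^{-2}2^{-N}/d\ge e^{-N}$. Let $Y_0,\dots,Y_{T'}$ be the stationary chain, where $T'\le T=L^{18}$. We use the forward-backward decomposition of Lyons and Zheng [13]. The sums

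$$Z=\sum_{i=1}^{T'}\big[\omega(Y_{i-1},Y_i)-F(Y_{i-1})\big],\qquad Z^*=\sum_{i=1}^{T'}\big[\omega(Y_i,Y_{i-1})-F(Y_i)\big]$$

are martingales in forward and in reversed time, respectively. Their increments are at most $2\cdot10^3N$ in absolute value. Antisymmetry of $\omega$ gives

$$2\sum_{i=1}^{T'}F(Y_i)=F(Y_{T'})-F(Y_0)-Z-Z^*.$$

By Azuma's inequality, $|\sum_iF(Y_i)|$ exceeds $4\cdot10^3N^{3/2}\sqrt T+66$ with probability at most $4e^{-2N}$. Conditioning on any initial state multiplies this probability by at most $e^N$. Hence, from every initial state,

$$\mathbb E\Big|\sum_{i=1}^{T'}F(Y_i)\Big|=O\big(N^{3/2}\sqrt T\big).\tag{12}$$

This bound does not require the chain to mix. A similar use of local balance in slowly mixing chains appears in [14].

*Step 4: adaptive weights.* Put $\gamma=1/t$. During the $T'$ steps after $\nu$, each value of $\ln\hat g$ increases by at most $\gamma T$. So each acceptance probability changes by at most $\gamma T$. Drive the adaptive and frozen walks from $X_\nu$ with the same proposals and random numbers. They then coincide except with probability $\gamma T^2$.

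In the same steps, $|\gamma_n-\gamma_{\nu+1}|\le\gamma^2T$, and so $D_n=\gamma_{\nu+1}F(X_n)+O(\gamma^2T)$. Together with (12), conditionally on the history up to step $\nu$, this gives

$$\mathbb E\Big|\sum_{\nu<n\le\nu+T'}D_n\Big|=O\big(\gamma N^{3/2}\sqrt T+\gamma^2T^3\big).$$

Divide $(m,2m]$ into at most $2m/T$ blocks of length at most $T$. Add the absolute values of the block sums over those blocks that begin at a regular step. Since $m\gamma=d=O(L^4)$ and $\gamma\le L^{-42}$, the expectation of this total is

$$O\big(dN^{3/2}T^{-1/2}+d\gamma T^2\big)=O(L^{-2}).$$

On $\mathcal B'$ the total is at least $0.7/L$, by (10) and (11). Markov's inequality gives $P(\mathcal B')=O(1/L)$, which proves the first bound.

*Step 5: the convergence time.* Suppose that $t_\Delta\le t$ but the $1/t$ mode has not begun by step $2m$. Then all factors used in $(m,2m]$ are powers of two exceeding $d/(2m)$. Before its last step a stage has missed some level. By (6), a stage with factor $\gamma'$ therefore occupies at most $2\Delta d/\gamma'+1$ steps of this interval. Summing over the stages gives $m\le8\Delta m+\log_2(2m)+1$, which is false.

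Hence $t_\Delta\le t$ implies $\mathcal B(2m)$, and the second bound follows. The last assertion follows because $R_2/L>L^{42}$ for large $L$, by (4). ∎

The trap is already present at the sizes studied in [3]. For $L=28$ the level of the strips has $g(56,196)=840$. The two orientations of a $14\times15$ rectangle give

$$g(58,197)\ge2Np_4(13)=1568\cdot64960>10^8.$$

With exact weights, adding a spin at the edge of the strip is accepted with probability below $10^{-5}$.

Theorem 1 also gives explicit statements for the value $\ln f_{final}=5\cdot10^{-8}$ used in [3]. For $L=123$ we have $p_4(30)=249\,162\,620$ and $R_1>1.5\cdot10^{10}$. The probability that the outputs at $\ln f=2\cdot10^{-7}$, $10^{-7}$ and $5\cdot10^{-8}$ all arrive on schedule with error at most $1/3$ is then below $0.024$.

## CALCULATION IN A MAGNETIZATION WINDOW

In the whole plane, a compact droplet can lose its corner spins at constant energy and so leave the region of large jumps. The edge of a window closes this route.

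**Proof of Theorem 3.** Put $Q(\sigma)=\lfloor\sigma^2/4\rfloor$. Let $\sigma$ be the least integer with $Q(\sigma)\ge v_1$, and let $k=\lceil\sigma/2\rceil$. Then $\sigma\le L-1$, $k\ge\sqrt{v_1}\ge44$, and $Q(\sigma+1)-Q(\sigma)=k$.

Let $S$ be the union of the levels $(2\sigma,v)$ of the window with $v\le Q(\sigma)$. For each of them,

$$j=Q(\sigma)-v<Q(\sigma)-Q(\sigma-1)=\lfloor\sigma/2\rfloor\le k.$$

So $S$ has at most $k$ levels. It is nonempty by Lemma 2, applied with $a=\lfloor\sigma/2\rfloor$, $b=k$ and $s=0$.

We first bound the DoS in $S$. For a configuration in $S$, Lemma 1 and the minimality of $\sigma$ give $r+c=\sigma$. Moreover $rc-v<\min(r,c)$, since otherwise a rectangle of half-perimeter $\sigma-1$ would have area at least $v_1$. There are at most $L$ pairs $(r,c)$, and each has $rc-v\le j$. The second part of Lemma 1 now gives

$$g(2\sigma,v)\le NL\,p_4(j).\tag{13}$$

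Consider an allowed move from this level to $(\ell',v')$. Then $v'\ge v_1$, $|v'-v|\le2$ and $\ell'\le2\sigma+8$. If $\ell'\le2\sigma$, Lemma 1 forces $\ell'=2\sigma$ and $v'\le Q(\sigma)$, so the move stays in $S$. Every exit therefore has $\ell'=2(\sigma+1+s)$ with $0\le s\le3$.

Apply Lemma 2 with $a=k-6$ and $b=\sigma+1-a$. Here $ab$ equals $Q(\sigma+1)-36$ or $Q(\sigma+1)-42$. The number $j'=ab+s-v'$ of removed sites thus satisfies

$$0\le j+k-44\le j'\le j+k-31<2a-3.$$

The same construction with $s=0$ and $v'=v_1$ shows that the window contains a level outside $S$. From (4), (5), (13) and $j<k$ we obtain

$$\ln\frac{g(\ell',v')}{g(2\sigma,v)}\ge\pi\sqrt{8/3}\,\big(\sqrt{j+k}-\sqrt j\big)-O(\ln L)\ge\pi\sqrt{8/3}\,(\sqrt2-1)\sqrt k-O(\ln L).$$

The last coefficient exceeds $2.12$, and $\sqrt k\ge v_1^{1/4}$. Lemma 3 completes the proof, with the factor $h\le L$ absorbed into the term $C\ln L$. ∎

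Neither the width of the window nor its overlap with other windows enters this bound. For fixed $\delta>0$, it is superpolynomial whenever the upper magnetization edge lies between $N/2+L$ and $(1-\delta)N$. In particular, it applies to the exchange of two opposite spins at every fixed magnetization in this range. The argument does not cover schemes that exchange configurations between windows [15].

## CONCLUSION

We have shown that the growth of the execution time observed in [3] cannot be bounded by any power of the lattice size when the joint DoS is required at all levels. For $L\equiv0,3\pmod4$, convergence of the $1/t$ algorithm to the accuracies in Table 1 takes at least $e^{c\sqrt L}$ steps. Simulation at fixed magnetization, proposed in [3] as a remedy, meets a barrier of the same order for every large $L$.

The bounds concern the largest error over all levels. They do not imply a comparable error in $g(E)$ or in the heat capacity, and we do not identify the error in Theorem 2 with the systematic error measured in [3]. The whole-plane walk for $L\equiv1,2\pmod4$ remains open. The whole-plane traps found here can be excluded from the walk, with their $2L$ states added afterwards to each affected level. Whether this restores polynomial convergence is also open.
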